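\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\p}{\partial}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Transverse stability of Camassa--Holm solitary waves]{A short proof of the transverse stability of smooth Camassa--Holm solitary waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Geyer, Liu and Pelinovsky proved two theorems on smooth line solitary waves of the Camassa--Holm--KP equation. At every amplitude, long transverse perturbations split the double zero eigenvalue into two stable eigenvalues. At small amplitude, the rest of the spectrum is separated from the imaginary axis, uniformly in the transverse wave number. We give a short, self-contained proof of both theorems. It uses neither a decomposition into high and low transverse frequencies nor the linear stability theory of the KP-II equation. These are replaced by one energy inequality, one weak limit, and one explicit solution of an ordinary differential equation.
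\end{abstract}

\maketitle

\section{Introduction}

Let $k>0$ and $c>3k$. The Camassa--Holm--KP equation
\[
(u_t-u_{txx}+3uu_x-2u_xu_{xx}-uu_{xxx})_x+u_{yy}=0
\]
has a smooth line solitary wave $u=\phi(x-ct)$. Here $\phi=k+\psi$, and $\psi$ is the even, positive, decaying profile with a strict maximum $\psi(0)=c-3k$ that solves
\begin{equation}\label{profile}
(\psi')^2=\psi^2\,\frac{c-3k-\psi}{c-k-\psi}.
\end{equation}
Perturbations proportional to $e^{i\eta y}$, $\eta\in\R$, are governed by the operator
\[
\mathcal A_\eta=\p_x(1-\p_x^2)^{-1}\bigl(c-3\phi+\phi''-\p_x(c-\phi)\p_x+\eta^2\p_x^{-2}\bigr).
\]
Let $\mathcal A_\eta^\infty$ be the same operator with $\phi$ replaced by $k$. Both act in $L^2_\nu=H^0_\nu$ with domain $H^1_\nu$, where $H^j_\nu=\{v:e^{\nu x}v\in H^j(\R)\}$. Put
\[
\varepsilon=\sqrt{c-3k},\qquad \nu_0=\sqrt{\frac{c-3k}{c-k}}.
\]

\begin{mainthm}[Any amplitude]\label{thmA}
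Let $c>3k$ and $0<\nu<\nu_0$.
\begin{enumerate}
\item[(i)] There is $b_0>0$ such that, for all $\eta\in\R$, the spectrum of $\mathcal A^\infty_\eta$ in $L^2_\nu$ lies in $\{\re\lambda\le-b_0\}$.
\item[(ii)] There is $\eta_0>0$ such that, for $0<|\eta|<\eta_0$, the operator $\mathcal A_\eta$ in $L^2_\nu$ has two algebraically simple eigenvalues $\lambda_\pm(\eta)$ with
\[
\lambda_-(\eta)=\overline{\lambda_+(\eta)},\qquad \re\lambda_+(\eta)<0<\im\lambda_+(\eta).
\]
As $\eta\to0$ they tend to the double eigenvalue $\lambda_\pm(0)=0$ of $\mathcal A_0$.
\end{enumerate}
\end{mainthm}

\begin{mainthm}[Small amplitude]\label{thmB}
Fix $k>0$ and a compact set $I\subset(0,1)$. There are $\varepsilon_0,\beta_0,\sigma_0>0$ such that the following holds whenever $0<\varepsilon<\varepsilon_0$ and $\nu/\nu_0\in I$. In Theorem~\ref{thmA} one can take $\eta_0=\sigma_0\varepsilon\nu_0$. For every real $\eta\ne0$, the spectrum of $\mathcal A_\eta$ in $L^2_\nu$ lies in
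\[
\{\re\lambda\le-\beta_0\varepsilon^3\},
\]
with the exception, when $|\eta|<\eta_0$, of the two simple eigenvalues $\lambda_\pm(\eta)$.
\end{mainthm}

\subsection*{Previous work}
These are the two main theorems of Geyer, Liu and Pelinovsky \cite[Theorems 2.6 and 2.8]{GLP}; we use the numbering of the arXiv version. Since $\nu_0\to0$ with $\varepsilon$, the weight in Theorem~\ref{thmB} has to scale with $\varepsilon$. In \cite[Section 4]{GLP} it is $\nu=\varepsilon\rho$ with $\rho\in(0,1/\sqrt{2k})$ fixed. Then $\nu/\nu_0=\rho\sqrt{2k+\varepsilon^2}$ stays in a compact subset of $(0,1)$ for small $\varepsilon$, so our statement includes theirs.

In \cite{GLP}, Theorem~\ref{thmA} is proved by a Puiseux expansion to third order. The sign of $\re\lambda_\pm$ comes from closed formulas in $c$ for the integrals of the wave and an inequality for $\operatorname{arcsinh}$. For Theorem~\ref{thmB}, high and low transverse frequencies are treated separately. High frequencies require refined estimates of the free resolvent. Low frequencies require the persistence of the KP-II resonances and a resolvent bound for the linearized KP-II operator \cite[Proposition 3.2]{MS}. That bound rests on Mizumachi's analysis of the linearized Miura transformation \cite{M}.

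Frequency decomposition combined with KP-II approximation is also the method used for the Benney--Luke equation \cite{MS} and for water waves \cite{RS}. The case $\eta=0$ has recently been treated at all amplitudes by inverse scattering \cite{CLLW}. We know of no proof of Theorems~\ref{thmA} and~\ref{thmB} other than that of \cite{GLP}.

\subsection*{What is new}
The contribution of this paper is the proof, which has two parts.

\emph{Near the origin}, the eigenvalues are the zeros of a scalar function, whose expansion we obtain from a single pairing of explicit functions. The sign of $\re\lambda_\pm$ then follows from $Q^2\le Q$, where $Q$ is the profile normalized to height one. This calculation is uniform down to zero amplitude, so it serves for both theorems.

\emph{Away from the origin}, we argue by contradiction. One energy inequality shows that eigenfunctions violating Theorem~\ref{thmB} would have a nonzero weak limit as $\varepsilon\to0$. The limit solves either a first-order equation with constant coefficients or the linearized KP-II equation. We exclude both by solving them. Uniformity in $\eta$ and $\im\lambda$ needs no separate estimate.

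Only textbook results are used: basic Fredholm and perturbation theory, Rouch\'e's theorem, the implicit function theorem, and a fact on linear differential equations stated in Section~\ref{sec-KP}. Several ideas are borrowed. The weighted spaces are those of Pego and Weinstein \cite{PW}. Explicit solutions of the linearized KP equation are classical, see Alexander, Pego and Sachs \cite{APS}; we verify the one we need. Arguing by compactness and rigidity is familiar from Martel and Merle \cite{MM}, and limits of rescaled eigenfunctions were used for small Dirac solitary waves by Boussa\"id and Comech \cite{BC}.

\section{Scaling and preliminaries}

Set
\[
\delta=\nu_0^2,\qquad \alpha=\frac{\nu}{\nu_0},\qquad \sigma=\frac{|\eta|}{\varepsilon\nu_0},\qquad \tau=\sigma^2,\qquad \psi(x)=\varepsilon^2Q(\nu_0x).
\]
Take $\nu_0x$ as the new space variable, and call it $x$ again. Then $\mathcal A_\eta$ in $L^2_\nu$ becomes $\varepsilon^2\nu_0A$ in $L^2_\alpha$, where
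\begin{gather*}
A=G\p\,(L+\tau\p^{-2}),\qquad G=(1-\delta\p^2)^{-1},\\
L=-\p a\p+1-3Q+\delta Q'',\qquad a=1-\delta Q.
\end{gather*}
Likewise $\mathcal A_\eta^\infty$ becomes $\varepsilon^2\nu_0A^\infty$, where the superscript $\infty$ means that $Q$ is replaced by $0$. We write the spectral parameter as $\lambda=\varepsilon^2\nu_0\Lambda$.

We allow $(\delta,\alpha)\in[0,1)\times(0,1)$; the value $\delta=0$ is the KP-II limit. \emph{All constants $C$ and all $O$-terms are uniform for $(\delta,\alpha)$ in compact subsets of this range.}

The norm and inner product of $L^2_\alpha$ are $\|\cdot\|$ and $(\cdot,\cdot)$. Let $\tilde v(\xi)$ be the unitary Fourier transform of $e^{\alpha x}v$. Then $\p$ multiplies $\tilde v$ by $s=i\xi-\alpha$. In particular $\p:H^{j+1}_\alpha\to H^j_\alpha$ is invertible, and $\p^{-1}v=-\int_x^\infty v$ for $v\in L^2_\alpha$. We also use the bilinear pairing $\langle f,g\rangle=\int fg$ between $H^j_{-\alpha}$ and $H^{-j}_\alpha$, in which one may integrate by parts.

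\subsection*{The profile}
Let $\kappa=(1-\delta)/2$, and let $\chi$ solve
\[
\chi'=\frac{(1-\chi^2)(1-\delta\chi^2)}{4\kappa},\qquad \chi(0)=0.
\]
It is odd and increases from $-1$ to $1$, and $|\chi|\ge\tanh(|x|/2)$ by comparison. The function $Q=(1-\chi^2)/(1-\delta\chi^2)$ satisfies
\begin{equation}\label{ids}
Q'=-\chi Q,\qquad a\chi^2=1-Q,\qquad 1-\delta\chi^2=\frac{2\kappa}{a},\qquad \chi'=\frac{\kappa Q}{a^2}.
\end{equation}
Hence $aQ'^2=Q^2-Q^3$. This is \eqref{profile} in the new variables, so $Q$ is the profile. The formulas show that
\[
0<Q\le1,\qquad Q\le Ce^{-|x|},\qquad |Q'|+|Q''|\le CQ.
\]
By this decay and continuous dependence for the equation for $\chi$, the functions $Q,Q',Q''$ depend continuously on $\delta\in[0,1)$ in $L^\infty(\R)$.

\begin{lemma}\label{lem-R}
Let $S=Q-\delta Q''$ and $R=Q+\kappa YQ'$, where $Y(x)=\int_0^xa^{-1}$. Then $R$ is even, $R\in H^1_\alpha\cap H^1_{-\alpha}$, and
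\[
LQ'=0,\qquad LR=-S,\qquad \int R=2,\qquad \int RS=2.
\]
\end{lemma}

\begin{proof}
The first two claims hold because $Y$ is odd and $|Y|\le C|x|$. Differentiating $aQ'^2=Q^2-Q^3$ gives $\delta Q'^2-3Q^2=2aQ''-2Q$. One more derivative gives $LQ'=0$. The same identity gives
\[
LQ=Q-aQ''+\delta QQ''+(\delta Q'^2-3Q^2)=Q''-Q.
\]
Since $aY'=1$, we have $L(YQ')=-2Q''$. Hence $LR=-S$.

From \eqref{ids},
\[
(a\chi)'=Q-\frac{\kappa Q}{a},\qquad (Qa\chi)'=2Q^2-Q-\frac{\kappa Q^2}{a},\qquad (Q\chi)'=\frac{Q^2-Q}{a}+\frac{\kappa Q^2}{a^2}.
\]
Integration by parts gives $\int R=\int(a\chi)'=2$. Next, $\int QS=\int Q^2(1+\delta\chi^2)$ and $Q'S=\frac12(Q^2-\delta Q'^2)'=(\kappa Q^2/a)'$. Therefore
\[
\int RS=\int Q^2\Bigl(2-\frac{2\kappa}{a}-\frac{\kappa^2}{a^2}\Bigr)=\int(a\chi+Qa\chi-\kappa Q\chi)'=2.\qedhere
\]
\end{proof}

\subsection*{The symbol}
The operator $A^\infty$ multiplies $\tilde v$ by
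\[
m(\xi)=\frac{s-s^3}{1-\delta s^2}+\frac{\tau}{s(1-\delta s^2)}.
\]
Note that
\begin{equation}\label{den}
(1-\alpha^2)(1+\delta\xi^2)\le|1-\delta s^2|\le2(1+\delta\xi^2).
\end{equation}
Put $W(\xi)=(1+\xi^2)/(1+\delta\xi^2)\ge1$ and $b=\alpha(1-\alpha^2)^2/4$. We also introduce
\[
K=\p^{-1}-\delta\p,\qquad T=L+\tau\p^{-2}-\Lambda K:\ H^1_\alpha\to H^{-1}_\alpha .
\]

\begin{lemma}\label{lem-symbol}
Let $\tau\ge0$. Then $\re m\le-bW$. If $\re\Lambda>-b$, then $T$ is Fredholm of index zero.
\end{lemma}

\begin{proof}
The second term of $m$ has nonpositive real part, because $\re[s(1-\delta s^2)]=-\alpha(1-\delta\alpha^2+3\delta\xi^2)<0$. For the first term, use \eqref{den} and
\begin{align*}
-\re\bigl[(s-s^3)(1-\delta\bar s^2)\bigr]
&=\alpha\bigl[(1-\alpha^2)(1-\delta\alpha^2)+(3-\delta+2\delta\alpha^2)\xi^2+\delta\xi^4\bigr]\\
&\ge4b\,(1+\xi^2)(1+\delta\xi^2).
\end{align*}
This proves $\re m\le-bW$.

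For $\re\Lambda>-b$, the symbol $s^{-1}(1-\delta s^2)(m-\Lambda)$ of $T^\infty$ thus has no zeros, and it is asymptotic to $\xi^2$ at infinity. So $T^\infty$ and $aT^\infty$ are isomorphisms $H^1_\alpha\to H^{-1}_\alpha$. Each term of
\[
T-aT^\infty=\delta Q\,(T^\infty+\p^2)+\delta Q'\p+\delta Q''-3Q
\]
is a bounded map $H^1_\alpha\to L^2_\alpha$ followed by multiplication by a decaying function. Such a multiplication is compact from $L^2_\alpha$ to $H^{-1}_\alpha$.
\end{proof}

Lemma~\ref{lem-symbol} proves Theorem~\ref{thmA}(i), with $b_0=\varepsilon^2\nu_0b$. For $\delta>0$ the map $K:L^2_\alpha\to H^{-1}_\alpha$ is an isomorphism, and $A-\Lambda=K^{-1}T$. Hence \emph{every spectral point of $A$ with $\re\Lambda>-b$ is an eigenvalue, with eigenspace $\ker T$.}

\section{The spectrum near the origin}

Let $M=\int Q$ and $N=\int Q^2$. Since $0<Q\le1$, we have $0<N\le M$.

\begin{proposition}\label{prop-local}
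Let $\mathcal P\subset[0,1)\times(0,1)$ be compact. There are $r,\sigma_0>0$ such that, for $(\delta,\alpha)\in\mathcal P$ with $\delta>0$ and for $0<\sigma<\sigma_0$, the spectrum of $A$ in $\{|\Lambda|\le r\}$ consists of two algebraically simple eigenvalues
\begin{equation}\label{expansion}
\Lambda_\pm=\pm i\sqrt{\frac N2}\,\sigma-\frac{2M-N}{4}\,\sigma^2+O(\sigma^3).
\end{equation}
They are complex conjugate, and $\re\Lambda_+<0<\im\Lambda_+$. For $\sigma=0$, the spectrum in this disc is the double eigenvalue $0$.
\end{proposition}

\begin{proof}
\emph{Step 1: Lyapunov--Schmidt reduction.} Let $q=Q'/\int Q'^2$, and define
\[
\mathcal B:H^1_\alpha\times\C\to H^{-1}_\alpha\times\C,\qquad \mathcal B(w,\theta)=\bigl(Tw+\theta q,\ \langle Q',w\rangle\bigr).
\]
At $\Lambda=\tau=0$ this map has index zero by Lemma~\ref{lem-symbol}. It is also injective. Indeed, if $Lw+\theta q=0$, pairing with $Q'$ gives $\theta=0$. The Wronskian $a(w'Q'-wQ'')$ is then constant and integrable, hence zero. So $w$ is a multiple of $Q'$, and $\langle Q',w\rangle=0$ forces $w=0$.

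After conjugation by $e^{\alpha x}$, the map $\mathcal B$ acts between fixed spaces. It is norm continuous in $(\delta,\alpha)$ and affine in $(\Lambda,\tau)$. Hence $\mathcal B^{-1}$ exists, is uniformly bounded, and is holomorphic for $(\Lambda,\tau)$ in a neighbourhood of $0\in\C^2$ that depends only on $\mathcal P$. Put $(v,F)=\mathcal B^{-1}(0,\int Q'^2)$. Then $v\neq0$, and
\begin{equation}\label{line}
Tw+\theta q=0\quad\Longleftrightarrow\quad(w,\theta)\in\C\,(v,F).
\end{equation}
So $T$ has a nontrivial kernel exactly when $F(\Lambda,\tau)=0$, and the kernel is then $\C v$.

A simple zero of $F(\cdot,\tau)$ is an algebraically simple eigenvalue of $A$. To see this, suppose that $F=0$ and $(A-\Lambda)w=v$, that is, $Tw=Kv$. Differentiating $Tv+Fq=0$ in $\Lambda$ gives $T(\p_\Lambda v-w)+(\p_\Lambda F)q=0$. Then $\p_\Lambda F=0$ by \eqref{line}.

\emph{Step 2: expansion of $F$.} Let $h=|\Lambda|^2+|\tau|$, $u=Q'-\Lambda R$ and $u^*=Q'+\Lambda R$. We have $KQ'=S$ and $\langle Q',Kw\rangle=-\langle S,w\rangle$. So Lemma~\ref{lem-R} gives
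\[
Tu=\Lambda^2KR+\tau\p^{-2}u,\qquad \langle u^*,Tw\rangle=-\Lambda^2\langle R,Kw\rangle+\tau\langle u^*,\p^{-2}w\rangle=O(h\|w\|).
\]
By parity, $\langle u^*,q\rangle=1$ and $\mathcal B(v-u,F)=(-Tu,0)$. Thus $\|v-u\|=O(h)$, and
\[
F=-\langle u^*,Tv\rangle=-\langle u^*,Tu\rangle+O(h^2).
\]
For $f,g\in\{Q,R\}$, the function $\p^{-1}g+\frac12\int g$ is odd, so $\langle f,\p^{-1}g\rangle=-\frac12\int f\int g$. With Lemma~\ref{lem-R}, this gives
\begin{align*}
\langle u^*,KR\rangle&=-\langle S,R\rangle+\Lambda\langle R,\p^{-1}R\rangle=-2-2\Lambda,\\
\langle u^*,\p^{-2}u\rangle&=-N+\Lambda\langle R,\p^{-1}Q\rangle+\Lambda\langle Q,\p^{-1}R\rangle+O(|\Lambda|^2)=-N-2M\Lambda+O(|\Lambda|^2).
\end{align*}
Therefore
\begin{equation}\label{F}
F(\Lambda,\tau)=2\Lambda^2(1+\Lambda)+\tau(N+2M\Lambda)+O(h^2).
\end{equation}

\emph{Step 3: the zeros.} Choose $r<\min_{\mathcal P}b$ small, and then $\sigma_0$ small. For $0\le\sigma<\sigma_0$, Rouch\'e's theorem, applied to $F(\cdot,\sigma^2)$ and $2\Lambda^2$, gives exactly two zeros in $|\Lambda|<r$, counted with multiplicity, and none on $|\Lambda|=r$. By \eqref{F},
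\[
\sigma^{-2}F(\sigma\zeta,\sigma^2)=2\zeta^2+N+2\sigma\zeta(\zeta^2+M)+O(\sigma^2)
\]
for bounded $\zeta$, and this function is holomorphic in $(\zeta,\sigma)$. At $\sigma=0$ it has the simple zeros $\pm i\sqrt{N/2}$. The implicit function theorem continues them to
\[
\zeta_\pm=\pm i\sqrt{N/2}-\tfrac14(2M-N)\sigma+O(\sigma^2).
\]
This is uniform on $\mathcal P$, because $\min_{\mathcal P}N>0$, and it proves \eqref{expansion}. Since $2M-N\ge N$, the stated signs hold after decreasing $\sigma_0$. For $\sigma>0$ the two zeros are distinct, hence simple. They are conjugate because $A$ is real.

For $\sigma=0$ both zeros are at the origin. The Riesz projection of $A$ for the circle $|\Lambda|=r$ is continuous in $\sigma$, so it still has rank two.
\end{proof}

Taking for $\mathcal P$ a single point and setting $\lambda_\pm=\varepsilon^2\nu_0\Lambda_\pm$ proves Theorem~\ref{thmA}(ii), with $\eta_0=\sigma_0\varepsilon\nu_0$.

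\section{The limiting equation}\label{sec-KP}

We use the following standard consequence of the roughness of exponential dichotomies \cite[Lecture 4]{C}. Let $B$ be a constant matrix with no eigenvalue on $i\R$, and let $E(x)$ be continuous with $E(x)\to0$ as $x\to+\infty$. Then the solutions of $Z'=(B+E(x))Z$ that are bounded on $[0,\infty)$ form a space whose dimension is the number of eigenvalues of $B$ with negative real part, counted with multiplicity.

\begin{lemma}\label{lem-KP}
Let $\delta=0$, $\tau\ge0$ and $\re\Lambda\ge0$. If a nonzero $v\in L^2_\alpha$ solves $(Lv)''+\tau v-\Lambda v'=0$ in the sense of distributions, then $\Lambda=\tau=0$.
\end{lemma}

\begin{proof}
Since $\p^2$ is injective on every $H^j_\alpha$, the function $z=\p^{-2}v\in H^2_\alpha$ solves
\begin{equation}\label{ode}
-z''''+(1-3Q)z''-\Lambda z'+\tau z=0.
\end{equation}
Hence $z\in H^4_\alpha$, and $Z=e^{\alpha x}(z,z',z'',z''')$ is bounded on $\R$.

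The characteristic polynomial of \eqref{ode} at infinity is $p(\mu)=-\mu^4+\mu^2-\Lambda\mu+\tau$. On the line $\re\mu=-\alpha$ we have $p(s)=s(m-\Lambda)$. By Lemma~\ref{lem-symbol}, this does not vanish for any $(\Lambda,\tau)$ in the connected set $\{\re\Lambda\ge0,\ \tau\ge0\}$. At $\Lambda=\tau=0$ the roots are $-1,0,0,1$. So $p$ always has exactly one root $\mu$ with $\re\mu<-\alpha$. By the fact above, the solutions of \eqref{ode} for which $Z$ is bounded on $[0,\infty)$ form a one-dimensional space.

This space can be written down. For $\delta=0$ we have $\chi'=Q/2$, $Q'=-\chi Q$ and $Q''=Q-\frac32Q^2$. So, for a constant $\gamma$, the first four derivatives of $\gamma-\chi$ are
\[
-\tfrac12Q,\qquad \tfrac12\chi Q,\qquad -\tfrac12Q+\tfrac34Q^2,\qquad \tfrac12(1-3Q)\chi Q.
\]
Substituting $e^{\mu x}(\gamma-\chi)$ into the left side of \eqref{ode} therefore gives
\[
e^{\mu x}\Bigl[p(\mu)(\gamma-\chi)+\bigl(2\mu^3+\mu+\tfrac12\Lambda-3\gamma\mu^2\bigr)Q\Bigr].
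\]
Thus $z$ is a nonzero multiple of $e^{\mu x}(\gamma-\chi)$, with $\gamma=(4\mu^3+2\mu+\Lambda)/(6\mu^2)$.

Boundedness of $e^{\alpha x}z$ at $-\infty$ forces $\gamma=-1$. Together with $p(\mu)=0$, this gives
\[
\Lambda=-2\mu(\mu+1)(2\mu+1),\qquad \tau=-3\mu^2(\mu+1)^2.
\]
Write $\mu=\mu_1+i\mu_2$. As $\tau\ge0$, the number $\mu(\mu+1)$ lies on $i\R$. So $\mu_1(\mu_1+1)=\mu_2^2$, and $\mu_1<0$ implies $\mu_1\le-1$. Then
\[
0\le\re\Lambda=4\mu_2^2(2\mu_1+1)\le-4\mu_2^2.
\]
Hence $\mu_2=0$, $\mu=-1$ and $\Lambda=\tau=0$.
\end{proof}

\section{The spectrum away from the origin}

\begin{proposition}\label{prop-global}
Let $I\subset(0,1)$ be compact and let $d>0$. There is $\beta\in(0,1)$ such that
\[
\|(A-\Lambda)v\|\ge\beta\|v\|\qquad\text{for all }v\in H^1_\alpha,
\]
whenever $0<\delta<\beta$, $\alpha\in I$, $\tau\ge0$, $\re\Lambda>-\beta$ and $|\Lambda|+\tau\ge d$.
\end{proposition}

\begin{proof}
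\emph{Step 1: an energy inequality.} Let $[v]^2=\int W|\tilde v|^2\,d\xi$, so that $[v]\ge\|v\|$. Using $\delta G\p^2=G-1$ and $Qv'=(Qv)'-Q'v$, we find
\[
Av=A^\infty v-Qv'+G\p\bigl((\delta Q''-2Q)v\bigr)-G(Q'v).
\]
Take the real part of the inner product with $v$. The first term contributes at most $-b[v]^2$, by Lemma~\ref{lem-symbol}. The second contributes
\[
\tfrac12\int(Qe^{2\alpha x})'|v|^2\le C\|Qv\|\,\|v\|.
\]
By \eqref{den}, the symbols of $G$ and $G\p$ are bounded by $C\sqrt W$. Since $|Q'|+|Q''|\le CQ$, the last two terms contribute at most $C\|Qv\|\,[v]$. So, for all $\tau\ge0$,
\begin{equation}\label{energy}
\re(Av,v)\le-b[v]^2+C\|Qv\|\,[v],
\end{equation}
with $C$ independent of $\tau$.

\emph{Step 2: a nonzero weak limit.} Suppose that the proposition is false. Then there are $\delta_n\to0$, $\alpha_n\to\alpha\in I$, $\tau_n\ge0$, $\Lambda_n\in\C$ and $v_n\in H^1_{\alpha_n}$ such that, with $g_n=(A_n-\Lambda_n)v_n$,
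\[
\|v_n\|=1,\qquad \|g_n\|<\tfrac1n,\qquad \re\Lambda_n>-\tfrac1n,\qquad |\Lambda_n|+\tau_n\ge d.
\]
Here the operators, profiles and norms are those for the $n$th parameters. We have $\re(A_nv_n,v_n)\ge-2/n$. Dividing \eqref{energy} by $[v_n]\ge1$ gives
\[
b_n\le b_n[v_n]\le C\|Q_nv_n\|+\tfrac2n.
\]
Since $b_n\to b>0$ and $Q_n\le1$, it follows that
\begin{equation}\label{bounds}
\sup_n\,[v_n]<\infty,\qquad \liminf_n\|Q_nv_n\|>0.
\end{equation}

Along a subsequence, $f_n=e^{\alpha_nx}v_n$ converges weakly in $L^2(\R)$ to some $f$. We claim that $f\ne0$. Let $\Pi_\ell$ be the Fourier projection onto $|\xi|\le\ell$. Since $1/W_n\le\ell^{-2}+\delta_n$ for $|\xi|\ge\ell$,
\[
\|Q_nv_n\|=\|Q_nf_n\|_{L^2}\le C\|e^{-|x|}\Pi_\ell f_n\|_{L^2}+(\ell^{-2}+\delta_n)^{1/2}[v_n].
\]
The operator $e^{-|x|}\Pi_\ell$ is Hilbert--Schmidt, hence compact. If $f=0$, we would get $\limsup_n\|Q_nv_n\|\le C/\ell$ for every $\ell$, contrary to \eqref{bounds}. Thus $v_n$ converges weakly in $L^2_{\rm loc}$ to the nonzero function $v=e^{-\alpha x}f\in L^2_\alpha$.

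\emph{Step 3: the equation for the limit.} Apply $\p(1-\delta_n\p^2)$ to the definition of $g_n$:
\begin{equation}\label{local}
(L_nv_n)''+\tau_nv_n-\Lambda_n(v_n'-\delta_nv_n''')=g_n'-\delta_ng_n'''.
\end{equation}
In the sense of distributions, the right side tends to $0$, while $v_n'-\delta_nv_n'''\to v'$ and $L_nv_n\to Lv$, with $L$ taken at $\delta=0$. After passing to a subsequence, there are two cases.

Suppose that $|\Lambda_n|+\tau_n\to\infty$. Dividing \eqref{local} by this number, we get in the limit $\tau_*v=\Lambda_*v'$, with $|\Lambda_*|+\tau_*=1$. So $v$ is zero or a constant multiple of an exponential. No nonzero function of this kind lies in $L^2_\alpha$, which is a contradiction.

Otherwise $(\Lambda_n,\tau_n)\to(\Lambda,\tau)$, with $\re\Lambda\ge0$, $\tau\ge0$ and $|\Lambda|+\tau\ge d$. Then $(Lv)''+\tau v-\Lambda v'=0$, which contradicts Lemma~\ref{lem-KP}.
\end{proof}

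\begin{proof}[Proof of Theorem~\ref{thmB}]
Take $r$ and $\sigma_0$ from Proposition~\ref{prop-local} with $\mathcal P=[0,\frac12]\times I$. Take $\beta$ from Proposition~\ref{prop-global} with $d=\min(r,\sigma_0^2)$, and decrease it so that $\beta\le\min_Ib\le\frac14$. Let $\varepsilon<\varepsilon_0:=\sqrt{2k\beta}$. Then $\delta=\varepsilon^2/(2k+\varepsilon^2)<\beta$. By Proposition~\ref{prop-local}, Theorem~\ref{thmA}(ii) holds with $\eta_0=\sigma_0\varepsilon\nu_0$.

Let $\eta\ne0$, and let $\Lambda$ be a spectral point of $A$ with $\re\Lambda>-\beta$. By Lemma~\ref{lem-symbol} it is an eigenvalue. By Proposition~\ref{prop-global}, $|\Lambda|<r$ and $\sigma<\sigma_0$. By Proposition~\ref{prop-local}, $\Lambda$ is one of the two simple eigenvalues $\Lambda_\pm$. Finally, $\lambda=\varepsilon^2\nu_0\Lambda$ and $\varepsilon^2\nu_0\ge\varepsilon^3/(2\sqrt k)$. So the theorem holds with $\beta_0=\beta/(2\sqrt k)$.
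\end{proof}

\begin{remark}
The proof also gives decay of the linearized flow. The operator $A$ is a bounded perturbation of $\delta^{-1}a\p$, so it generates a $C_0$-group. In the setting of Theorem~\ref{thmB}, fix $\eta\ne0$. Then $A$ has no spectrum in $\{\re\Lambda\ge0\}$. Its resolvent is bounded there, by Proposition~\ref{prop-global} for $|\Lambda|\ge d$ and by continuity for $|\Lambda|\le d$. In a Hilbert space these two properties imply exponential decay of the semigroup, by the Gearhart--Pr\"uss theorem \cite{P}. Hence $e^{t\mathcal A_\eta}$ decays exponentially in $L^2_\nu$ as $t\to+\infty$, for each $\eta\ne0$.
\end{remark}

\end{document}
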